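# How nested coalescents come down from infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nested coalescent describes gene lineages merging inside species that themselves merge. Its speed of coming down from infinity was known only when both levels are Kingman coalescents. Even in that case it was open whether the process started from infinity is unique. We prove that every simple nested exchangeable coalescent whose two marginals satisfy Grey's condition has a unique entrance law from infinity and a deterministic speed. For any pair of Λ-coalescents and any sample, a coagulation–transport equation describes the nested process with relative error $O(\sqrt t)$, with a universal constant. We classify all solutions of this equation by a Lévy–Khintchine formula. Under regular variation, every solution of the limiting equation is a scaling limit, and we obtain the speed explicitly together with an asymptotic sampling formula. We also treat arbitrary fixed species trees. These results settle the six conjectures of Lambert and Schertzer.

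## 1. Introduction

### 1.1 The model

A *state* is a finite unordered list $\mathbf n=(n_1,\dots,n_S)$ of positive integers: there are $S$ species, and species $i$ contains $n_i$ genes. Write $N=\sum_i n_i$ and $\langle\mathbf n,f\rangle=\sum_i f(n_i)$.

The *simple nested exchangeable coalescents* (SNECs), classified in [5], have the following transitions. Species that merge pool their genes.

1. Each pair of species merges at rate $a_s$. Each pair of genes in the same species merges at rate $a_g$.
2. In each species, at rate $\nu_g(dq)$, each gene is selected with probability $q$, and the selected genes merge into one.
3. At rate $\nu_s(dp,d\zeta)$, where $\zeta$ is a law on $[0,1]$, each species is selected with probability $p$. Each selected species draws an independent $q_i\sim\zeta$ and selects each of its genes with probability $q_i$. The selected species merge into one, and so do the selected genes.

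The species form a $\Lambda_s$-coalescent, and the genes of any one species form a $\Lambda_g$-coalescent, where
$$\Lambda_s(dp)=a_s\delta_0+p^2\!\int_\zeta\nu_s(dp,d\zeta),\qquad \Lambda_g(dq)=a_g\delta_0+q^2\Big(\nu_g(dq)+\int p\,\zeta(dq)\,\nu_s(dp,d\zeta)\Big).$$
These *marginals* are finite measures, assumed nonzero. Their masses are $\lambda_s,\lambda_g$, and $\lambda=\lambda_s+\lambda_g$. Put $\zeta_k=\int q^k\zeta(dq)$.

Call the SNEC *decoupled* if $\zeta=\delta_0$ for $\nu_s$-almost every $(p,\zeta)$. Then, given the species tree, the genes perform independent $\Lambda_g$-coalescents in its branches. The nested Kingman coalescent is the case $\nu_s=\nu_g=0$.

For a finite measure $\Lambda$ on $[0,1]$ let
$$\psi_\Lambda(x)=\int(e^{-px}-1+px)\,p^{-2}\Lambda(dp),$$
with integrand $x^2/2$ at $p=0$. Put $\Psi=\psi_{\Lambda_s}$ and $\psi=\psi_{\Lambda_g}$. Let $\Phi_t$ and $\varphi_t$ be the flows of $\dot x=-\Psi(x)$ and $\dot x=-\psi(x)$, extended by continuity to $[0,\infty]$, and set
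$$V(t)=\Phi_t(\infty),\qquad v(t)=\varphi_t(\infty).$$
*Grey's condition* $\int_1^\infty dx/\psi(x)<\infty$ says that $v(t)<\infty$ for $t>0$. For a Λ-coalescent with no atom at 1, it is equivalent to coming down from infinity [4, 14].

### 1.2 The equation

Call a pair $(\psi,\Psi)$ *admissible* if $\psi$ is convex on $[0,\infty)$, vanishes at 0 and is positive elsewhere, and
$$\Psi(x)=ax^2+\int(e^{-xy}-1+xy)\,\Pi(dy)\not\equiv0,\qquad a\ge0,\quad\int (y\wedge y^2)\,\Pi(dy)<\infty .$$
The pair attached to a SNEC is admissible. For $s>0$ and a probability measure $\mu$, define the coagulation operator of Bertoin and Le Gall [4] by
$$\mathcal C(s\mu)=s\sum_{k\ge2}\beta_k(s)\,(\mu^{*k}-k\mu),\qquad \beta_k(s)=\frac{(-1)^k\Psi^{(k)}(s)\,s^{k-1}}{k!}\ge0,$$
and $\mathcal C(0)=0$. We study
$$\partial_t c_t=\partial_x(\psi c_t)+\mathcal C(c_t).\tag{CT}$$
A *solution* is a family of finite measures on $(0,\infty)$ that satisfies (CT), integrated in time, against every $f\in C^1[0,\infty)$ with $f$ and $\psi f'$ bounded. Every finite $c_0$ gives a unique solution (Lemma 3).

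Write $|c|$ for total mass, $e_z(x)=1-e^{-zx}$ and $\hat c(z)=\langle c,e_z\rangle$. Let $\mathcal B$ be the set of Bernstein functions on $(0,\infty)$:
$$f(x)=f_0+f_1x+\int_{(0,\infty)}(1-e^{-xy})\,\pi(dy),\qquad f_0,f_1\ge0,\quad\int(1\wedge y)\,\pi(dy)<\infty .$$
In $\langle\mathbf n,f\rangle$, the choice $f=1$ counts species and $f(x)=x$ counts genes.

### 1.3 Previous results

For a single Λ-coalescent, Berestycki, Berestycki and Limic [2] proved that the number of blocks is asymptotic to $v(t)$. Blancas, Duchamps, Lambert and Siri-Jégousse [5] determined when a SNEC comes down from infinity and raised the question of its speed.

The speed has been found only for the nested Kingman coalescent. Blancas, Rogers, Schweinsberg and Siri-Jégousse [6], and Lambert and Schertzer [11], proved that $t^2N_t$ converges in probability.

Lambert and Schertzer also introduced (CT) with $\Psi(x)=x^2/2$. They call a solution on $(0,\infty)$ *dust* if its normalised size distribution tends to $\delta_0$ as $t\downarrow0$, and *proper* otherwise. They proved that the proper solution is unique when $\psi$ is a branching mechanism satisfying Grey's condition, and constructed some dust solutions. They made six conjectures (§1.7 of the arXiv version):

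1. Weak solutions and McKean–Vlasov solutions coincide.
2. The proper solution is unique for every convex $\psi$ satisfying Grey's condition.
3. The equation describes Λ-coalescents at the gene level.
4. The entrance law of the nested Kingman coalescent is unique.
5. Every dust solution is a scaling limit of the nested Kingman coalescent.
6. With the operator $\mathcal C$, the equation describes Λ-coalescents at the species level.

Since then, Gui [9] has studied long-time limits for Yule species trees. Aguilar Anzures, López Ríos and Siri-Jégousse [1] proved well-posedness for finite initial data, binary coagulation and locally Lipschitz $\psi$. For coagulation without transport, Lévy–Khintchine descriptions of solutions appear in [13], and the operator $\mathcal C$ is studied in [10].

### 1.4 Results

A SNEC *started from infinity* is a Markov chain $(\mathbf n_t)_{t>0}$ on finite states, with the transitions above, such that $S_t\to\infty$ as $t\downarrow0$.

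**Theorem A (entrance law and deterministic speed).** Consider any SNEC.

(a) From every finite state, and for all $f\in\mathcal B$,
$$\operatorname{Var}\langle\mathbf n_t,f\rangle\le(e^{4\lambda t}-1)\,\big(E\langle\mathbf n_t,f\rangle\big)^2 .$$

Suppose now that $\psi$ and $\Psi$ satisfy Grey's condition.

(b) The process started from infinity exists and is unique in law. For $t>0$, its law at time $t$ is the total variation limit of the laws obtained from any sequence of initial states with $S\to\infty$.

(c) Bound (a) holds for this process, so $N_t/EN_t\to1$ in $L^2$ as $t\downarrow0$. The convergence is almost sure if
$$\int_1^\infty\Big(\frac1{\psi(x)}+\frac1{\Psi(x)}\Big)\log x\,dx<\infty.\tag{1}$$

**Theorem B (all solutions).** Let $(\psi,\Psi)$ be admissible, with both functions satisfying Grey's condition. Every solution of (CT) on $(0,\infty)$ has a *trace*
$$w(z)=\lim_{t\downarrow0}\hat c_t(z),\qquad z>0,$$
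which is either in $\mathcal B$ or identically $\infty$. For each $w\in\mathcal B\cup\{\infty\}$ there is exactly one solution $c^w$ with trace $w$. The function $m(t)=\langle c_t^\infty,x\rangle$ satisfies
$$V(t)v(t)\le m(t)\le V(t/2)v(t/2).$$
If $\Psi$ satisfies Grey's condition and $\psi$ does not, no solution has infinite trace.

We will see that $c^\infty$ is the only proper solution. Thus dust solutions correspond bijectively to possibly killed subordinators.

To measure the effect of simultaneous species and gene mergers, put
$$\kappa(x)=\int p\,\min(1,px)\,\zeta_1\;\nu_s(dp,d\zeta).$$

**Theorem C (uniform approximation).** Start a SNEC from a finite state $\mathbf n$, and let $c$ solve (CT) with $c_0=\sum_i\delta_{n_i}$. Let $f\in\mathcal B\setminus\{0\}$.

(a) If the SNEC is decoupled, with arbitrary marginals, then
$$\Big\|\frac{\langle\mathbf n_t,f\rangle}{\langle c_t,f\rangle}-1\Big\|_2\le6\sqrt{\lambda t}\qquad\text{for }\lambda t\le\tfrac14.\tag{2}$$

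(b) For a general SNEC, suppose that $\Psi$ satisfies Grey's condition and
$$\int_1^\infty\frac{\kappa(x)}{\Psi(x)}\,dx<\infty.\tag{3}$$
Then the left side of (2) tends to 0 as $t\downarrow0$, uniformly in $\mathbf n$ and $f$. Condition (3) holds whenever $\int_1^\infty(x\Psi(x))^{-1/2}dx<\infty$.

(c) If $\psi$ and $\Psi$ satisfy Grey's condition, (a) and (b) also hold from infinity, with $c=c^\infty$. In particular, under (3), $N_t/m(t)\to1$ in $L^2$.

The next theorem covers all combinations of Kingman coalescents and Beta-coalescents that come down from infinity, with or without simultaneous mergers.

**Theorem D (regular variation).** Consider a SNEC for which $\Psi$ and $\psi$ vary regularly at infinity, with indices $\alpha,\gamma\in(1,2]$. Let $c^w$ now denote the solutions for $\Psi_*(x)=x^\alpha/(\alpha-1)$ and $\psi_*(x)=x^\gamma/(\gamma-1)$.

(a) Let $\tau_j\downarrow0$, $V_j=V(\tau_j)$ and $v_j=v(\tau_j)$. Take initial states $\mathbf n^j$ such that
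$$V_j^{-1}\sum_i e_z(n_i^j/v_j)\to w(z)\qquad\text{for all }z>0,$$
where a start from infinity counts as $w=\infty$. For every continuous $f$ with $|f(x)|\le Cx$,
$$V_j^{-1}\sum_i f\big(n^j_i(\tau_jt)/v_j\big)\to\langle c_t^w,f\rangle$$
in probability, locally uniformly in $t>0$. Every $w\in\mathcal B\cup\{\infty\}$ occurs.

(b) From infinity, $N_t\sim E[\Upsilon]\,V(t)v(t)$ almost surely, and the empirical law of the $n_i(t)/v(t)$ converges in probability to the law of $\Upsilon$. This is the unique law on $(0,\infty)$ such that
$$\Upsilon\overset d=\Big(1-U+U(\Upsilon_1+\dots+\Upsilon_K)^{1-\gamma}\Big)^{-1/(\gamma-1)}.\tag{4}$$
Here the variables on the right are independent, the $\Upsilon_i$ are copies of $\Upsilon$, $U$ is uniform on $[0,1]$, and $P(K=k)=\frac{(-1)^k}{\alpha-1}\binom\alpha k$ for $k\ge2$.

(c) Sample one gene from each of $n$ species, and let mutations create new alleles at rate $\theta>0$ along gene lineages. Let $A_n$ be the number of alleles in the sample, and $A_{n,k}$ the number carried by exactly $k$ genes. Define $\tau_n$ and $\rho$ by
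$$V(\tau_n)v(\tau_n)=n,\qquad\frac1{1-\rho}=\frac1{\alpha-1}+\frac1{\gamma-1}.$$
With $\mathrm{id}(z)=z$, we have in probability
$$\frac{A_n}{n\tau_n}\to\theta\int_0^\infty\langle c_t^{\mathrm{id}},x\rangle\,dt\in(0,\infty),\qquad\frac{A_{n,k}}{A_n}\to\frac{\rho\,\Gamma(k-\rho)}{k!\,\Gamma(1-\rho)}.$$

For the nested Kingman coalescent, $\rho=1/2$. Although all its mergers are binary, it has the limiting allele frequency spectrum of the Beta$(\frac12,\frac32)$-coalescent (see [15]).

For the last theorem, let $\mathsf T$ be a finite rooted tree with edge lengths and all leaves at the same height. Put values $x_i$ at the leaves, move them towards the root by the flow $\varphi$, and add them at branch points. Call the value at the root $X_{\mathsf T}(x)$. This is the marking used in [11].

**Theorem E (any species tree).** Let genes perform independent $\Lambda_g$-coalescents in the branches of a fixed tree. Let $N$ be the number of genes at the root.

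(a) For a finite tree of height $t$, with any numbers $n_i\ge1$ of genes at the leaves,
$$E\big(N/X_{\mathsf T}(\mathbf n)-1\big)^2\le e^{4\lambda_gt}-1 .$$

(b) Let $\psi$ satisfy Grey's condition. Let $\mathsf T$ be an infinite tree with root at height $t$, whose part $\mathsf T_r$ above height $r$ is finite for every $r>0$. Suppose that the number of descendants at height $r$ of each point tends to infinity as $r\downarrow0$. Choose any samples $n_i\ge1$ at the leaves of $\mathsf T_r$. As $r\downarrow0$, $X_{\mathsf T_r}(\mathbf n)$ converges and $N$ converges in law. The limits are finite, do not depend on the samples, and satisfy the bound in (a).

For Kingman genes, $1/x$ grows at rate $a_g/2$ along edges. So $X_{\mathsf T}(\mathbf n)$ is the effective conductance of the species tree, with resistance $a_g/2$ per unit length and leaf $i$ grounded through resistance $1/n_i$. Accordingly, for $\gamma=2$, equation (4) is the conductance equation of Curien and Le Gall [7] and Lin [12].

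Conjecture 4 follows from Theorem A, conjecture 2 from Theorem B, and conjecture 5 from Theorems B and D. Theorems C and D prove conjectures 3 and 6: as a scaling limit under regular variation, and as a relative approximation in general. Conjecture 1 is Remark 4. We do not know whether conditions (1) and (3) can be removed.

## 2. One level, and fixed species trees

The first lemma uses mean reversion towards the differential equation, as in [2]. Allowing weights lets us apply it at both levels.

**Lemma 1.** Let finitely many blocks of a Λ-coalescent carry weights $a_i\in(0,1]$. When blocks merge, give the new block the weight $1-\prod(1-a_i)$. Let $Y_t$ be the total weight, and let $y_t>0$ be a deterministic solution of $\dot y=-\psi_\Lambda(y)$. Then, also for random initial weights,
$$1+E(Y_t/y_t-1)^2\le e^{4|\Lambda|t}\big(1+E(Y_0/y_0-1)^2\big).$$

*Proof.* Select each block with probability $p$, with indicators $\xi_i$, and merge the selected blocks. The total weight drops by
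$$D=\sum\xi_ia_i-1+\prod(1-\xi_ia_i).$$
We have $ED=pY-1+\prod(1-pa_i)$ and
$$0\le e^{-pY}-\prod(1-pa_i)\le\sum(e^{-pa_i}-1+pa_i)\le p^2Y/2 .$$
Colour block $i$ with probability $a_i$, and let $k$ count the selected coloured blocks. Then $D=E[(k-1)_+\mid\xi]$, so $ED^2\le E[k(k-1)]\le p^2Y^2$.

For the atom of $\Lambda$ at 0, merging $i$ and $j$ lowers $Y$ by $a_ia_j\le1$, and $(Y^2-Y)/2\le\sum_{i<j}a_ia_j\le Y^2/2$.

Hence $Y$ has drift $-\psi_\Lambda(Y)+\vartheta$ with $0\le\vartheta\le|\Lambda|Y/2$, and its squared jumps accumulate at rate at most $|\Lambda|Y^2$. With $R=Y/y$, the drift of $(R-1)^2$ is therefore at most
$$-2R(R-1)\Big(\frac{\psi_\Lambda(Y)}Y-\frac{\psi_\Lambda(y)}y\Big)+2|\Lambda|R^2 .$$
The first term is nonpositive because $\psi_\Lambda(x)/x$ is nondecreasing. The second is at most $4|\Lambda|(1+(R-1)^2)$. Apply Gronwall's lemma. ∎

With all weights equal to 1, $Y$ counts blocks. So in any SNEC $ES_t\le2e^{2\lambda_st}V(t)$, and the genes of one species have on average at most $2e^{2\lambda_gt}v(t)$ ancestors a time $t$ later. Conditioning at time $t/2$ gives, for every initial state,
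$$EN_t\le4e^{\lambda t}V(t/2)v(t/2).\tag{5}$$

For convex $\psi$, the ratio
$$\varphi_h(x)/x=\exp\Big(-\int_0^h\frac{\psi(\varphi_ux)}{\varphi_ux}\,du\Big)$$
is nonincreasing in $x$. Thus $\varphi_h$ is nondecreasing and subadditive, and $\varphi_h(x)\le x$.

**Lemma 2.** For a finite tree of height $h$ and leaf values in $[0,\infty]$,
$$\varphi_h\Big(\sum x_i\Big)\le X_{\mathsf T}(x)\le\sum\varphi_h(x_i),\tag{6}$$
$$X_{\mathsf T}\big((\varphi_\varepsilon x_i)_i\big)\ge\varphi_\varepsilon\big(X_{\mathsf T}(x)\big)\qquad(\varepsilon\ge0).\tag{7}$$

*Proof.* Write $X_{\mathsf T}=\varphi_\ell(\sum_jX_j)$, where $\ell$ is the length of the root edge and the $X_j$ belong to the subtrees below it. Induction and subadditivity give (6). They also show that the left side of (7) is at least
$$\varphi_\ell\Big(\sum_j\varphi_\varepsilon X_j\Big)\ge\varphi_\ell\varphi_\varepsilon\Big(\sum_jX_j\Big)=\varphi_\varepsilon X_{\mathsf T}.\qquad∎$$

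Inequality (6) is from [11]. Inequality (7) is the key to uniqueness: a delay $\varepsilon$ at all the leaves costs at most a delay $\varepsilon$ at the root, however many leaves there are.

*Proof of Theorem E.* (a) Along an edge, apply Lemma 1 with unit weights. At a branch point, $N/X$ is a convex combination, with deterministic coefficients, of the ratios in the merging branches. Induction and Jensen's inequality give the bound.

(b) Fix $M\in\mathbb N$ and a height $\varepsilon<t$ with no branch point. For small $r$, every leaf of $\mathsf T_\varepsilon$ has at least $M$ descendants at height $r$. By (6), its value is then at least $\varphi_\varepsilon(M)$. By (7),
$$\varphi_\varepsilon X_{\mathsf T_\varepsilon}(M,\dots,M)\le X_{\mathsf T_r}(\mathbf n)\le\bar X_\varepsilon:=\lim_{L\to\infty}X_{\mathsf T_\varepsilon}(L,\dots,L).$$
By Grey's condition $\bar X_\varepsilon$ is finite. It decreases, as $\varepsilon\downarrow0$, to a limit $\bar X\ge v(t)$, and $\varphi_\varepsilon\bar X_\varepsilon$ has the same limit. Letting $r\to0$, then $M\to\infty$, then $\varepsilon\to0$ gives $X_{\mathsf T_r}(\mathbf n)\to\bar X$.

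For $N$, repeat this argument with laws on $\mathbb N$ in place of numbers. Addition becomes convolution, and $\varphi_h$ becomes the block-counting semigroup $K_h$ of the $\Lambda_g$-coalescent. Write $A\le B$ if the generating functions satisfy $g_A\ge g_B$ on $[0,1]$.

We check the properties used in Lemma 2. Colour the blocks at time $h$ independently with probability $y$. By de Finetti's theorem there is a random $Z\in[0,1]$ with $Ey^{K_h(n)}=EZ^n$ for all $n$. Hence $g_{K_hA}(y)=Eg_A(Z)$, so $K_h$ is monotone. It is subadditive because $E[g_A(Z)g_B(Z)]\ge Eg_A(Z)\,Eg_B(Z)$, both functions being nondecreasing. Also $K_hA\le A$.

The laws $\bar X_\varepsilon$ are now carried by $\mathbb N$, by Grey's condition, and decrease in this order. They are therefore tight and convergent, and $K_\varepsilon\bar X_\varepsilon$ has the same limit. So $N$ converges in law. The bound follows from (a) and Fatou's lemma. ∎

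## 3. Proof of Theorem B

### 3.1 Finite data

Let $(\psi,\Psi)$ be admissible. Taylor's formula gives
$$s\sum_{k\ge2}\beta_k(s)y^k=\Psi(s(1-y))-\Psi(s)+sy\Psi'(s),\qquad0\le y\le1.\tag{8}$$
Hence $\sum\beta_k(s)=\Psi'(s)-\Psi(s)/s$ and $\sum k\beta_k(s)=\Psi'(s)$. For a finite measure $c$ on $[0,\infty)$, it follows that
$$\langle\mathcal C(c),1\rangle=-\Psi(|c|),\qquad\langle\mathcal C(c),e_z\rangle=-\Psi(\hat c(z)).\tag{9}$$

Fix a positive solution $s(\cdot)$ of $\dot s=-\Psi(s)$. For probability measures on $[0,\infty)$, consider the normalised equation
$$\partial_t\mu_t=\partial_x(\psi\mu_t)+\sum_{k\ge2}\beta_k(s(t))\,(\mu_t^{*k}-\mu_t).\tag{10}$$
For $\Psi(x)=x^2/2$ and $s(t)=2/(t+\delta)$, this is the equation of [11].

Grow a random tree downwards from height $t$ to height $r$, a branch at height $h$ splitting into $k$ branches at rate $\beta_k(s(h))$. The tree is finite, since $\sum k\beta_k(s(h))$ is bounded on $[r,t]$. Give its leaves independent values of law $\mu$ on $[0,\infty]$. Let $\mathcal R_{r,t}\mu$ be the law of the root value $X_{\mathsf T}$. We write $\varphi_h\mu$ for the image of $\mu$ under $\varphi_h$.

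**Lemma 3.**

(i) For each law $\mu_r$ on $[0,\infty)$, the unique solution of (10) for $t\ge r$ is $\mu_t=\mathcal R_{r,t}\mu_r$.

(ii) The number $L$ of leaves has mean $s(r)/s(t)$. The sum $\Sigma$ of the leaf values satisfies
$$s(t)\,Ee_z(\Sigma)=\Phi_{t-r}\big(s(r)\langle\mu,e_z\rangle\big).\tag{11}$$

(iii) The formula $c_t=s(t)\mu_t|_{(0,\infty)}$ is a bijection between solutions of (10) and solutions of (CT) with $|c_t|\le s(t)$.

*Proof.* (i) Put $\omega(h,t)=\exp(-\int_h^t\sum_k\beta_k(s(u))\,du)$. As in [1], we pass to the mild form
$$\mu_t=\omega(r,t)\,\varphi_{t-r}\mu_r+\int_r^t\omega(h,t)\sum_k\beta_k(s(h))\,\varphi_{t-h}(\mu_h^{*k})\,dh.\tag{12}$$
Differentiating (12) against a test function gives (10).

Conversely, take $g\in C_c^1(0,\infty)$ and $f_h=g\circ\varphi_{t-h}$. In the coordinate $\int_1^xdy/\psi(y)$, the flow is a translation. So $f_h$ is a test function, $\partial_hf_h=\psi f_h'$, and this derivative is continuous in $h$ in the supremum norm. Differentiating $\omega(h,t)\langle\mu_h,f_h\rangle$ gives (12) on $(0,\infty)$. Equality of total masses gives it at 0.

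Since $\|\mu^{*k}-\nu^{*k}\|\le k\|\mu-\nu\|$ in total variation, Gronwall's lemma gives uniqueness for (12). Decomposing the tree at its first branch point shows that $\mathcal R_{r,t}\mu_r$ is a solution.

(ii) The function $g(t)=Ey^L$ solves $\dot g=\sum_k\beta_k(s(t))(g^k-g)$. By (8), $s(1-g)$ follows the flow $\Phi$, so
$$s(t)(1-Ey^L)=\Phi_{t-r}\big(s(r)(1-y)\big).$$
This gives (11). It also gives the mean, since $\Psi'(0)=0$.

(iii) Equation (10) says that $s(t)\mu_t$ satisfies (CT) on $[0,\infty)$. By (9), the restriction of $\mathcal C(c)$ to $(0,\infty)$ does not depend on $c(\{0\})$. So the two equations agree for test functions vanishing at 0.

For $f=1$, (10) is trivial, while (CT) says that $|c_t|$ follows $\Phi$. This holds for every solution of (10). Indeed, convexity of $\psi$ implies that the flow preserves positivity, so the root value is positive exactly when $\Sigma>0$. Now let $z\to\infty$ in (11). ∎

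Taking $s(t)=\Phi_t(|c_0|)$ gives existence and uniqueness for (CT) from finite data. By (12), such a solution has trace $\hat c_0$.

**Remark 4.** Part (i) uses only that $\psi$ is continuous and increasing with $\psi(0)=0$. For $\delta>0$, Lambert and Schertzer construct the unique McKean–Vlasov process from any initial law and show that its marginals form a weak solution. By (i), every weak solution arises this way. For $\delta=0$, apply this on each $[\varepsilon,\infty)$. The resulting processes are consistent, and Kolmogorov's theorem gives a process on $(0,\infty)$. This proves conjecture 1.

### 3.2 Traces and uniqueness

Assume that $\Psi$ satisfies Grey's condition, and let $c$ be a solution on $(0,\infty)$. Its mass follows $\Phi$, so $|c_t|\le V(t)$. We may therefore take $s=V$ in Lemma 3, for all solutions at once.

By (6) and (11), $\hat c_t\le\Phi_{t-r}(\hat c_r)\le\hat c_r$ for $r<t$. So the trace $w$ exists. Since $\hat c_t(z')\le\max(1,z'/z)\,\hat c_t(z)$, it is finite everywhere or nowhere. In the first case it lies in $\mathcal B$, which is closed under finite pointwise limits.

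Consider the tree from height $\varepsilon$ down to height $r$, with leaf law $\mu_r$, and let $r\downarrow0$. By (11), its leaf sum converges in law on $[0,\infty]$ to the law $\sigma_\varepsilon^w$ determined by
$$V(\varepsilon)\langle\sigma_\varepsilon^w,e_z\rangle=\Phi_\varepsilon(w(z)).\tag{13}$$
Write $\preceq$ for stochastic order. By (6),
$$\varphi_\varepsilon\sigma^w_\varepsilon\preceq\mu_\varepsilon\preceq\sigma^w_\varepsilon.$$
Apply the monotone map $\mathcal R_{\varepsilon,t}$ and use (7). This gives the main estimate:
$$\varphi_\varepsilon\,\mathcal R_{\varepsilon,t}\sigma_\varepsilon^w\;\preceq\;\mu_t\;\preceq\;\mathcal R_{\varepsilon,t}\sigma_\varepsilon^w,\qquad0<\varepsilon\le t.\tag{14}$$
If two laws $\mu_t,\mu'_t$ satisfy (14) for all $\varepsilon$, then $\varphi_\varepsilon\mu_t'\preceq\mu_t$. Letting $\varepsilon\downarrow0$ and exchanging the two laws gives $\mu_t=\mu_t'$. **So the trace determines the solution.**

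If $w$ is finite, then $\langle\mu_t,e_z\rangle\le w(z)/V(t)\to0$, so the solution is dust.

If $w=\infty$, then $\sigma_t^w=\delta_\infty$ and $\mu_t\succeq\delta_{v(t)}$. This is impossible when $\psi$ fails Grey's condition. Otherwise the solution is proper, $|c_t|=V(t)$, and $m(t)\ge V(t)v(t)$.

Finally, by (6), the root value at height $t$ satisfies
$$X\le v(t/2)\,L,\tag{15}$$
where $L$ is the number of leaves at height $t/2$. Since $EL=V(t/2)/V(t)$, this gives the upper bound on $m$.

### 3.3 Stability and existence

**Proposition 5.** Let $(\psi_j,\Psi_j)$ and $(\psi,\Psi)$ be admissible pairs, all functions satisfying Grey's condition. Suppose that $\psi_j\to\psi$ pointwise and $\int_1^\infty1/\psi_j\to\int_1^\infty1/\psi$, and likewise for $\Psi$. Let $c^j$ be solutions for $(\psi_j,\Psi_j)$ whose traces converge pointwise to $w\in\mathcal B\cup\{\infty\}$.

Then there is a solution $c$ for $(\psi,\Psi)$ with trace $w$. Moreover $\langle c_t^j,f\rangle\to\langle c_t,f\rangle$ for $t>0$ and every continuous $f$ on $[0,\infty)$ with $f(0)=0$ and $|f(x)|\le C(1+x)$.

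*Proof.* The functions $J_j(x)=\int_x^\infty1/\psi_j$ are decreasing homeomorphisms of the compact interval $[0,\infty]$. They converge pointwise to the corresponding $J$, hence uniformly, and so do their inverses. Since $\varphi_t=J^{-1}(J+t)$, the flows converge uniformly on $[0,T]\times[0,\infty]$. The same holds for $\Phi$.

Each derivative of $\Psi_j$ is convex or concave, so inductively all derivatives converge locally uniformly on $(0,\infty)$. Thus the branching rates and their sums converge. By Scheffé's lemma, the trees between two positive heights converge in total variation. Consequently $\mathcal R^j_{r,t}\nu_j\to\mathcal R_{r,t}\nu$ whenever $\nu_j\to\nu$ weakly on $[0,\infty]$.

The laws in (13) converge to a law $\sigma_\varepsilon^w$ satisfying (13). Every subsequential limit of $\mu_t^j$ therefore satisfies (14). At most one law does so, and hence $\mu_t^j$ converges to a law $\mu_t$. Passing to the limit gives $\mu_t=\mathcal R_{r,t}\mu_r$. By (15), $\mu_t$ is carried by $[0,\infty)$, so Lemma 3 gives a solution $c$.

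To find its trace, use (14) with $t=\varepsilon$:
$$\vartheta_\varepsilon\,\Phi_\varepsilon(w(z))\le\hat c_\varepsilon(z)\le\Phi_\varepsilon(w(z)),\qquad\vartheta_\varepsilon=\inf_{x>0}\frac{e_z(\varphi_\varepsilon x)}{e_z(x)}.$$
Considering $x\le M$ and $x\ge M$ separately shows that $\vartheta_\varepsilon\ge\min\{\varphi_\varepsilon(M)/M,\,e_z(\varphi_\varepsilon M)\}$ for every $M$. So $\vartheta_\varepsilon\to1$, and the trace is $w$.

The leaf counts in (15) converge in law and their means converge. They are therefore uniformly integrable, which gives the last assertion. ∎

Every $w\in\mathcal B\cup\{\infty\}$ is a pointwise limit of transforms $\hat c_0^j$ of finite measures. For $w$ with characteristics $(f_0,f_1,\pi)$, take $c_0^j=f_0\delta_j+jf_1\delta_{1/j}+\pi|_{[1/j,\infty)}$. For $w=\infty$, take $c_0^j=j\delta_1$. Proposition 5 now gives existence, and Theorem B is proved. ∎

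## 4. Proof of Theorem A

Let $P_t$ and $Q$ be the semigroup and generator of the SNEC. From a given state only finitely many states can be reached.

For a law $\eta$ on $[0,1]$, define
$$G_\eta(\mathbf n)=1-\prod_i\int y^{n_i}\eta(dy).$$
This is the probability that some gene is marked, when each species draws an independent $y\sim\eta$ and leaves each of its genes unmarked with probability $y$. Let $\mathcal G$ be the set of mixtures of the functions $G_\eta$.

The next lemma is a form of the duality with two-level Fleming–Viot processes (compare [8]).

**Lemma 6.** $P_t\mathcal G\subset\mathcal G$, and the functions in $\mathcal G$ determine laws on states.

*Proof.* By consistency under sampling, we can run the SNEC on the genes $(i,j)\in\mathbb N^2$, where row $i$ is species $i$. At time $t$, mark the ancestors according to $\eta$. Mark an initial gene when its ancestor is marked. The probability of a mark among $\{(i,j):i\le S,\ j\le n_i\}$ is $P_tG_\eta(\mathbf n)$.

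The law of this array is invariant under permuting rows and under permuting any one row. By de Finetti's theorem, row $i$ has a frequency $y_i$ of unmarked entries, and the entries are independent given $(y_i)$. The sequence $(y_i)$ is exchangeable, hence i.i.d. given a random law $\eta'$. Thus $P_tG_\eta=EG_{\eta'}$.

For the second claim, replace $\eta$ by its image under $y\mapsto uy$, with $0\le u\le1$. The expectation of $1-G_\eta$ becomes a power series in $u$. The coefficient of $u^k$ is a polynomial in the first $k$ moments of $\eta$. It has one distinct monomial for each state with $N=k$, weighted by the probability of that state. The set of these moment vectors has nonempty interior in $\mathbb R^k$, so all the probabilities are determined. ∎

Apart from the constant functions given by $\eta=\delta_0$ and $\eta=\delta_1$, we can write
$$G_\eta=1-e^{-B},\qquad B=\sum_i b_i,\quad b_i=b(n_i),\quad b(n)=-\log\int y^n\eta(dy).$$
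The function $b$ is concave and nondecreasing, with $b(0)=0$. So it is subadditive and $b(n)/n$ is nonincreasing. Every transition lowers $B$ by some $\Delta\ge0$. By concavity, it lowers $G_\eta$ by at most $G_\eta\Delta/B$.

**Lemma 7.** Put $\Gamma G(\mathbf n)=\sum_{\mathbf n'\ne\mathbf n}Q(\mathbf n,\mathbf n')(G(\mathbf n')-G(\mathbf n))^2$. Then $\Gamma G\le4\lambda G^2$ for $G\in\mathcal G$.

*Proof.* By Minkowski's inequality it suffices to treat $G_\eta$, and hence to prove $\Gamma B\le4\lambda B^2$.

Consider an event $(p,\zeta)$. Let $I$ be the set of selected species, $n_I=\sum_In_i$, and $k$ the number of selected genes. First merge the species. This lowers $B$ by
$$\Delta_1=\sum_Ib_i-b(n_I)\le\sum_Ib_i-\max_Ib_i .$$
Therefore $\Delta_1^2\le\sum_{i\ne j\in I}b_ib_j$, the sum being over ordered pairs, and $E\Delta_1^2\le p^2B^2$.

Next merge the genes. This lowers $B$ by
$$\Delta_2\le b(n_I)\,(k-1)_+/n_I.\tag{16}$$
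Given $I$ and the $q_i$, we have $E(k-1)_+^2\le E[k(k-1)]\le(\sum_Iq_in_i)^2$. Also $b(n_I)n_i/n_I\le b_i$ for $i\in I$. Hence
$$E\Delta_2^2\le E\Big(\sum_Iq_ib_i\Big)^2\le(p\zeta_2+p^2)B^2 .$$
The event thus contributes at most $(4p^2+2p\zeta_2)B^2$.

In the same way, the gene events with parameter $q$ contribute at most $q^2\sum b_i^2\le q^2B^2$, and the pair mergers contribute at most $(a_s+a_g)B^2$. Integrating against the rates proves the claim. ∎

*Proof of (a).* For $G\in\mathcal G$ put $G_r=P_{t-r}G$, which lies in $\mathcal G$. Then
$$\frac d{dr}E\,G_r(\mathbf n_r)^2=E\,\Gamma G_r(\mathbf n_r)\le4\lambda\,E\,G_r(\mathbf n_r)^2 .$$
So $F=G(\mathbf n_t)$ satisfies
$$\|F\|_2\le e^{2\lambda t}EF.\tag{17}$$
For $\eta=(1-\varepsilon)\delta_1+\varepsilon\delta_{e^{-z}}$, we have $G_\eta(\mathbf n)/\varepsilon\to\langle\mathbf n,e_z\rangle$ as $\varepsilon\downarrow0$. Every $f\in\mathcal B$ is a positive mixture of the $e_z$ and of their limits $1=\lim_{z\to\infty}e_z$ and $x=\lim_{z\to0}e_z/z$. By Minkowski's inequality, (17) holds for $F=\langle\mathbf n_t,f\rangle$.

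*Proof of (b).* Let $1^M$ be the state with $M$ species of one gene each. Since $b(1)\le b(n)\le nb(1)$, every $G\in\mathcal G$ satisfies
$$G(1^{S})\le G(\mathbf n)\le G(1^{N}),$$
and $G(1^M)$ is nondecreasing in $M$. Apply this to $P_tG\in\mathcal G$. It shows that
$$P_tG(\mathbf n)\to\sup_MP_tG(1^M)\qquad\text{as }S(\mathbf n)\to\infty.$$
By (5), the laws $P_t(\mathbf n,\cdot)$ are tight. By Lemma 6 they converge, and the state space is countable, so the convergence is in total variation.

The limits satisfy the Chapman–Kolmogorov relation and so define a chain indexed by $t>0$. Its species count is that of the $\Lambda_s$-coalescent started from infinity, so $S_t\to\infty$ as $t\downarrow0$.

Conversely, any process started from infinity has law $E\,P_{t-r}(\mathbf n_r,\cdot)$ at time $t$. For each $G\in\mathcal G$ and fixed $t$, bounded convergence gives
$$EG(\mathbf n_{t+r})=E\,P_tG(\mathbf n_r)\to\sup_MP_tG(1^M)\qquad(r\downarrow0).$$
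The left side tends to $EG(\mathbf n_t)$. This proves uniqueness.

*Proof of (c).* By (5) and (17), $\langle\mathbf n_t,f\rangle$ is bounded in $L^2$ over all initial states. So its mean converges as $S\to\infty$, and (17) passes to the limit by Fatou's lemma.

The function $\bar m(t)=EN_t$ is continuous and nonincreasing, and tends to infinity at 0. Fix $a>1$ and, for large $k$, choose $t_k$ with $\bar m(t_k)=a^k$. The substitutions $x=v(t)$ and $x=V(t)$ show that (1) and (5) imply $\int_0^1\log\bar m(t)\,dt<\infty$. Hence $\sum t_k<\infty$.

By Chebyshev's inequality and the Borel–Cantelli lemma, $N_{t_k}/\bar m(t_k)\to1$ almost surely. By monotonicity, all limit points of $N_t/\bar m(t)$ lie in $[1/a,a]$. Let $a\downarrow1$. ∎

## 5. Proof of Theorem C

### 5.1 Part (a)

Put $\delta_s=(e^{4\lambda_st}-1)^{1/2}$ and $\delta_g=(e^{4\lambda_gt}-1)^{1/2}$. For species $i$ at time $t$, let $x_i$ be the value $X_{\mathsf T}$ on its tree of descendants, with the initial gene counts at the leaves. We claim that
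$$\Big\|\frac{\sum_ie_z(x_i)}{\hat c_t(z)}-1\Big\|_2\le\delta_s\qquad\text{for all }z>0.\tag{18}$$

Let $h=t/M$, and modify the rule for propagating values. Values are still added at mergers, but the continuous flow is replaced by applying $\varphi_h$ at the times $h,2h,\dots,t$.

Use this rule on the species tree, and let $W_r(z)$ be the sum of $e_z$ over the values at time $r$. Use it also on the tree of Lemma 3, with $s(r)=\Phi_r(|c_0|)$ and leaf law $c_0/|c_0|$. Let $y_r(z)$ be $s(r)$ times the mean of $e_z$ at a root of height $r$. Then $W_0=y_0$. We follow the quantity
$$\mathcal E_r=1+\sup_{z>0}E\big(W_r(z)/y_r(z)-1\big)^2 .$$

*Between grid times.* By (11), $y_r(z)$ follows the flow $\Phi$. The weights $e_z(x)$ of the species merge by the rule of Lemma 1. So $\mathcal E$ grows by a factor at most $e^{4\lambda_sh}$ over each interval.

*At grid times.* We use the duality with branching processes, as in [11]. Let $p_h$ be the transition kernel of the continuous-state branching process with mechanism $\psi$. Its defining property is
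$$e_z(\varphi_hx)=\int p_h(z,du)\,e_u(x).$$
So both $W$ and $y$ are integrated against the same deterministic kernel. The new ratio at $z$ is an average of the old ratios $W(u)/y(u)$, with deterministic weights proportional to $y(u)\,p_h(z,du)$. By Jensen's inequality, $\mathcal E$ does not increase.

Thus $\mathcal E_t\le e^{4\lambda_st}$. The modified rule amounts to rounding the heights of branch points down to the grid. So on every finite tree the modified root value tends to $X_{\mathsf T}$ as $M\to\infty$. Bounded convergence proves (18).

By taking limits and mixtures, (18) extends from $e_z$ to every nonzero $f\in\mathcal B$. Here $\langle c_t,f\rangle$ is finite, since $\hat c_t\le\hat c_0$.

Because $f$ is nondecreasing and $f(x)/x$ is nonincreasing, $|f(n)-f(x)|\le f(x)\,|n/x-1|$. Condition on the species tree, and use Theorem E(a) and Minkowski's inequality:
$$\Big\|\langle\mathbf n_t,f\rangle-\sum_if(x_i)\Big\|_2\le\delta_g\Big\|\sum_if(x_i)\Big\|_2\le\delta_g(1+\delta_s)\langle c_t,f\rangle .$$
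The relative error is therefore at most $\delta_s+\delta_g+\delta_s\delta_g$. For $\lambda t\le1/4$ we have $\delta_s^2+\delta_g^2\le7\lambda t$. So the error is at most $(\sqrt{14}+7/4)\sqrt{\lambda t}\le6\sqrt{\lambda t}$. ∎

### 5.2 Part (b)

A superscript 0 refers to the decoupled SNEC with the same marginals. We first prove
$$|QG-Q^0G|\le\kappa(S)\,G\qquad(G\in\mathcal G).\tag{19}$$
It suffices to treat $G=G_\eta$. In an event $(p,\zeta)$, the decrease of $G$ caused by the species merger is the same in both generators. Let $D$ be the further decrease caused by the gene merger.

By concavity, $D\le G\Delta_2/(B-\Delta_1)$. By (16) and subadditivity of $b$,
$$E[D\mid I]\le G\zeta_1\frac{b(n_I)}{b(n_I)+\sum_{i\notin I}b_i}\le G\zeta_1\sum_{i\in I}\frac{b_i}B .$$
Put $d_i=E[D\mid I=\{i\}]$. In $Q^0$, the term $ED$ is replaced by $\sum_ipd_i$. The difference is
$$E[D;\,|I|\ge2]-\sum_iP(i\in I,\,|I|\ge2)\,d_i .$$
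Both terms lie in $[0,\,G\zeta_1p\min(1,pS)]$. Integrating against $\nu_s$ gives (19).

Put $H_t=\int_0^t\kappa(S_r)\,dr$. By (19) and Lemma 6, $e^{-H_r}P^0_{t-r}G(\mathbf n_r)$ is a supermartingale for the original SNEC. Taking limits and mixtures as before, $F=\langle\mathbf n_t,f\rangle$ satisfies $E[e^{-H_t}F]\le E^0F$.

Now use the Cauchy–Schwarz inequality, (17), and $(1-e^{-H})^2\le H$:
$$EF\le E^0F+e^{2\lambda t}\sqrt{EH_t}\;EF.$$
The same holds with the two processes exchanged. Since $\kappa$ is concave and nondecreasing with $\kappa(0)=0$,
$$EH_t\le2e^{2\lambda t}\int_0^t\kappa(V(r))\,dr=2e^{2\lambda t}\int_{V(t)}^\infty\frac{\kappa(x)}{\Psi(x)}\,dx\longrightarrow0.$$
So $EF/E^0F\to1$ uniformly in $\mathbf n$ and $f$. Together with Theorem A(a) and part (a), this gives the uniform convergence.

Finally, the Cauchy–Schwarz inequality and $\min(y,y^2)\le e\,(e^{-y}-1+y)$ give
$$\kappa(x)^2\le\int p\,\zeta_2\,d\nu_s\cdot\int p\min(1,px)\,d\nu_s\le e\lambda_g\Psi(x)/x.$$
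This proves the sufficient condition for (3). ∎

### 5.3 Part (c)

Start from $1^M$ and let $M\to\infty$. The law of $\mathbf n_t$ converges by Theorem A(b). The traces $M(1-e^{-z})$ tend to infinity, and the total masses $\Phi_t(M)$ tend to $V(t)=|c_t^\infty|$. By Proposition 5, $\langle c_t,f\rangle\to\langle c_t^\infty,f\rangle$ for every $f\in\mathcal B$. The bounds pass to the limit by Fatou's lemma. ∎

## 6. Proof of Theorem D

Since $\alpha,\gamma>1$, Grey's condition holds at both levels, and so do (1) and (3).

**(a)** Take the solution of (CT) attached to the $j$th initial state. Evaluate it at time $\tau_jt$, divide sizes by $v_j$, and divide the measure by $V_j$. The result solves (CT) for
$$\psi_j(x)=\tau_j\psi(v_jx)/v_j,\qquad\Psi_j(x)=\tau_j\Psi(V_jx)/V_j .$$
We have $\int_1^\infty1/\psi_j=1=\int_1^\infty1/\psi_*$. Karamata's theorem gives $\tau_j\sim v_j/((\gamma-1)\psi(v_j))$, so $\psi_j\to\psi_*$. The same holds for $\Psi_j$.

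Proposition 5 and Theorem C now give the claimed convergence, at each fixed $t$, for $f=e_z$ and $f(x)=x$. For these $f$, the random quantities are nonincreasing in $t$. Their limits are continuous in $t$, by Proposition 5 applied to constant multiples of $(\psi_*,\Psi_*)$.

From any subsequence, extract a further one along which convergence is almost sure for rational $t$ and $z$. By monotonicity, it then holds for all $z$ and along all sequences $t_j\to t>0$.

Let $g_j$ be the rescaled empirical measure at time $t_j$. Differentiating the concave functions $\hat g_j(z)$ shows that the Laplace transforms of $x\,g_j(dx)$ converge. The total masses of these measures converge too. So $x\,g_j(dx)\to x\,c_t^w(dx)$ weakly. This proves the assertion for all $f$, locally uniformly in $t$.

To realise the trace $a(1-e^{-zx})$, take $\lceil aV_j\rceil$ species with $\lceil xv_j\rceil$ genes each. Finite sums of such traces are dense in $\mathcal B\cup\{\infty\}$ for pointwise convergence. A diagonal argument therefore realises every $w$.

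**(b)** For $(\psi_*,\Psi_*)$, the rescaling above preserves both the equation and the infinite trace. By uniqueness, the normalised solution at time $t$ is the law of $t^{-1/(\gamma-1)}\Upsilon$, where $\Upsilon$ has law $c_1^\infty$.

For this pair,
$$\varphi_t(x)=(t+x^{1-\gamma})^{-1/(\gamma-1)},\qquad\beta_k(s(h))=P(K=k)/h,\qquad\omega(h,t)=h/t,$$
where $s(h)=h^{-1/(\alpha-1)}$. Letting $r\downarrow0$ in (12), with $t=1$, gives (4).

Conversely, suppose that a positive $\Upsilon$ satisfies (4), and let $\mu_t$ be the law of $t^{-1/(\gamma-1)}\Upsilon$. Then
$$t\mu_t=\int_0^t\sum_kP(K=k)\,\varphi_{t-h}(\mu_h^{*k})\,dh .$$
Splitting the integral at $r$ gives (12). The trace of this solution is infinite, so Theorem B gives uniqueness in (4).

Proposition 5 shows that $m(t)\sim E[\Upsilon]V(t)v(t)$ for the original pair. Theorem C(c) gives $EN_t\sim m(t)$, and Theorem A(c) gives the almost sure statement. Convergence of the empirical law follows from (a) and from $S_t/V(t)\to1$.

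**(c)** We follow the route from speed to sampling formula used in [3]. The function $Vv$ varies regularly at 0 with index $-1/(1-\rho)\le-2$. So $n\tau_n$ varies regularly with index $\rho\in[\frac12,1)$.

The initial states $1^n$ have limiting trace
$$\lim_n v(\tau_n)\big(1-e^{-z/v(\tau_n)}\big)=z .$$
By (a), $N_{\tau_nt}/n\to\langle c_t^{\mathrm{id}},x\rangle$ in probability. The convergence holds in $L^1$ because the ratio is at most 1. By (5) and Potter's bounds,
$$EN_{\tau_nt}/n\le C\min(1,t^{-3/2})\qquad\text{for }\tau_nt\le1 .$$
Hence, for each fixed $t_0\in(0,1]$,
$$\frac1{n\tau_n}\int_0^{t_0}N_t\,dt\to C_*:=\int_0^\infty\langle c_t^{\mathrm{id}},x\rangle\,dt\in(0,\infty)\quad\text{in }L^1 .$$
Given the genealogy, the number $M_n$ of mutations below height $t_0$ is Poisson with mean $\theta\int_0^{t_0}N_t\,dt$. So $M_n/(n\tau_n)\to\theta C_*$ in $L^1$.

A mutation below $t_0$ is the most recent mutation of a chosen descendant with probability at least $e^{-\theta t_0}$. Mutations above $t_0$ contribute at most $N_{t_0}$ alleles. Therefore
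$$E|A_n-M_n|\le\theta t_0\,EM_n+EN_{t_0}.$$
Letting $n\to\infty$ and then $t_0\downarrow0$ gives $A_n/(n\tau_n)\to\theta C_*$.

The allelic partitions are the restrictions of one exchangeable partition of $\mathbb N$. Schweinsberg [15, Theorem 2] proved the following for such partitions. Suppose that $0<\rho<1$, that $\ell$ is slowly varying, and that $A_n/(n^\rho\ell(n))\to\Gamma(1-\rho)$ in probability. Then $A_{n,k}/(n^\rho\ell(n))\to\rho\,\Gamma(k-\rho)/k!$ in probability. This gives the second limit. ∎

## References

1. E. Aguilar Anzures, L. F. López Ríos, A. Siri-Jégousse. Existence and uniqueness for a coagulation-transport equation. arXiv:2611.26500.
2. J. Berestycki, N. Berestycki, V. Limic. The Λ-coalescent speed of coming down from infinity. *Ann. Probab.* 38 (2010).
3. J. Berestycki, N. Berestycki, V. Limic. Asymptotic sampling formulae for Λ-coalescents. *Ann. Inst. H. Poincaré Probab. Statist.* 50 (2014).
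4. J. Bertoin, J.-F. Le Gall. Stochastic flows associated to coalescent processes III: limit theorems. *Illinois J. Math.* 50 (2006).
5. A. Blancas, J.-J. Duchamps, A. Lambert, A. Siri-Jégousse. Trees within trees: simple nested coalescents. *Electron. J. Probab.* 23 (2018).
6. A. Blancas, T. Rogers, J. Schweinsberg, A. Siri-Jégousse. The nested Kingman coalescent: speed of coming down from infinity. *Ann. Appl. Probab.* 29 (2019).
7. N. Curien, J.-F. Le Gall. The harmonic measure of balls in random trees. *Ann. Probab.* 45 (2017).
8. D. A. Dawson. Multilevel mutation-selection systems and set-valued duals. *J. Math. Biol.* 76 (2018).
9. T. Gui. The Yule-Λ nested coalescent: distribution of the number of lineages. arXiv:2401.02233.
10. G. Iyer, N. Leger, R. L. Pego. Limit theorems for Smoluchowski dynamics associated with critical continuous-state branching processes. *Ann. Appl. Probab.* 25 (2015).
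11. A. Lambert, E. Schertzer. Coagulation-transport equations and the nested coalescents. *Probab. Theory Related Fields* 176 (2020); arXiv:1807.09153.
12. S. Lin. The harmonic measure of balls in critical Galton–Watson trees with infinite variance offspring distribution. arXiv:1405.1583.
13. G. Menon, R. L. Pego. The scaling attractor and ultimate dynamics for Smoluchowski's coagulation equations. *J. Nonlinear Sci.* 18 (2008).
14. J. Schweinsberg. A necessary and sufficient condition for the Λ-coalescent to come down from infinity. *Electron. Comm. Probab.* 5 (2000).
15. J. Schweinsberg. The number of small blocks in exchangeable random partitions. *ALEA* 7 (2010); arXiv:0911.1793.
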